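# General Solution of the AdS₄/CFT₃ Y-system and Quasi-Classical Strings in AdS₄×CP³

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the Y-system of planar ABJM theory at arbitrary coupling, with no symmetry imposed between its two towers of massive nodes. The Y-functions are ratios of determinants and Pfaffians built from six functions with one quadratic constraint, and every non-degenerate solution has this form. We express the six functions through the Quantum Spectral Curve and show that the resulting Y-functions have the analyticity strips and discontinuities required by the thermodynamic Bethe ansatz (TBA). In the strong coupling scaling limit the solution is an explicit rational function of all five independent eigenvalues of the classical monodromy matrix. We prove that the five infinite products of Y-functions which carry the wrapping corrections reproduce the one-loop products over the 8+8 string modes. Under stated assumptions on the excited-state TBA and the asymptotic Bethe ansatz, this extends the agreement with the quasi-classical spectrum from AdS₃×S¹ to a generic finite-gap string in AdS₄×CP³.

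## 1. Introduction

Planar ABJM theory [2] is dual to type IIA strings on AdS₄×CP³, and both sides of the duality appear to be integrable. Classical strings are described by an algebraic curve with five independent quasi-momenta $q_1,\dots,q_5$ [3], and long operators by the asymptotic Bethe ansatz (ABA) [4]. For operators of finite length a Y-system was proposed in [5]. Its general form was derived from the TBA by Gromov and Levkovich-Maslyuk [1] and by Bombardelli, Fioravanti and Tateo [6].

The unknowns are $Y_{1,s}$ and $Y_{a,1}$ with $a,s\ge1$, the corner function $Y_{2,2}$, and two massive towers $Y_a,\bar Y_a$. In the notation of [1],
$$Y_{1,1}=Y_\otimes,\quad Y_{2,2}=Y_\oplus,\quad Y_{1,s}=Y_{\bigcirc_s},\quad Y_{a,1}=Y_{\triangle_a},\quad Y_a=Y_{\blacktriangleleft_a},\quad \bar Y_a=Y_{\blacktriangleright_a}.$$
We write $f^{[n]}=f(u+in/2)$, $f^\pm=f^{[\pm1]}$ and $1+Y_{a,0}\equiv(1+Y_a)(1+\bar Y_a)$. The equations are
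$$Y_{a,s}^+Y_{a,s}^-=\frac{(1+Y_{a,s+1})(1+Y_{a,s-1})}{(1+1/Y_{a+1,s})(1+1/Y_{a-1,s})}\qquad(a,s\ge1,\ \ a=1\text{ or }s=1),\tag{1.1}$$
$$\bar Y_a^+Y_a^-=\frac{1+Y_{a,1}}{(1+1/Y_{a+1})(1+1/\bar Y_{a-1})}\qquad\text{and the same with }Y_a\leftrightarrow\bar Y_a.\tag{1.2}$$
Factors which refer to absent nodes are omitted. The energy is
$$E=\sum_j\epsilon^{\rm ph}(u_{4,j})+\sum_j\epsilon^{\rm ph}(u_{\bar4,j})+\sum_{a\ge1}\int\frac{du}{2\pi i}\,\partial_u\epsilon_a^{\rm mir}\,\log(1+Y_{a,0}).\tag{1.3}$$

In [1] this system was solved at strong coupling, to all orders in wrapping, in two special cases. In terms of $\lambda_b=e^{-iq_b}$, these are the $\mathfrak{sl}(2)$ sector $\lambda_3=\lambda_4$, $\lambda_5=1$ and the decoupled sector $\lambda_2=\lambda_3=\lambda_4=0$. Both solutions agree with the one-loop string computation.

More is known for AdS₅×S⁵. There the $\mathfrak{sl}(2)$ solution [7] was extended to all sectors by Gromov, Kazakov and Tsuboi [8], and a Wronskian solution valid at any coupling was given in [9]. For ABJM theory, later work concentrated on analytic properties. The TBA was rewritten as a set of discontinuity relations [10], and these were reduced to the Quantum Spectral Curve (QSC) [11,12], following [13]. That derivation parametrizes the right band of the T-system explicitly and generates the upper band recursively. Wronskian formulas for orthosymplectic spin chains are developed in [14]. To our knowledge, neither a closed solution of (1.1)–(1.2) on the whole diagram nor its five-parameter strong coupling limit has been given.

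In this paper we obtain both. Section 2 gives the general solution and proves that it is complete. Section 3 writes it in terms of the QSC and derives the discontinuity relations of [10] from the QSC. Section 4 treats the scaling limit with five arbitrary quasi-momenta, and section 5 compares it with the string fluctuations.

The solution and the identities it satisfies, including the main identity (5.3), need no physical input. Passing from (5.3) to the energy spectrum requires three assumptions, which we list in section 5.2.

## 2. General solution of the Y-system

### 2.1 T-system

We use the T-system of [10,11] in the form
$$T_{a,s}^+T_{a,s}^-=T_{a+1,s}T_{a-1,s}+T_{a,s+1}T_{a,s-1}\quad(a,s\ge1),\qquad T_{a,0}=t_a\bar t_a,\tag{2.1}$$
$$\bar t_a^+t_a^-=t_{a+1}\bar t_{a-1}+T_{a,1},\qquad t_a^+\bar t_a^-=\bar t_{a+1}t_{a-1}+T_{a,1}.\tag{2.2}$$
The boundary conditions are $T_{0,s}=t_0=\bar t_0=1$ and $T_{a,s}=0$ for $a,s\ge3$. The Y-functions are
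$$Y_{a,s}=\frac{T_{a,s+1}T_{a,s-1}}{T_{a+1,s}T_{a-1,s}},\qquad Y_a=\frac{T_{a,1}}{t_{a+1}\bar t_{a-1}},\qquad \bar Y_a=\frac{T_{a,1}}{\bar t_{a+1}t_{a-1}}.\tag{2.3}$$
The T-system gives
$$1+Y_{a,s}=\frac{T_{a,s}^+T_{a,s}^-}{T_{a+1,s}T_{a-1,s}},\qquad 1+\frac1{Y_{a,s}}=\frac{T_{a,s}^+T_{a,s}^-}{T_{a,s+1}T_{a,s-1}},\qquad 1+\frac1{Y_a}=\frac{\bar t_a^+t_a^-}{T_{a,1}},\tag{2.4}$$
and the analogous formula for $\bar Y_a$. The first relation also holds for $s=0$. Substituting (2.3) and (2.4) turns (1.1) and (1.2) into identities.

### 2.2 Determinants and Pfaffians

Take six functions $P_3,P_4,P_5,P^3,P^4,P^5$ of $u$. The index $\alpha$ always runs over $3,4$ and is summed in $P_\alpha P^\alpha$. We require
$$\rho\equiv P_5P^5-P_\alpha P^\alpha\ne0.\tag{2.5}$$
For $u-v\in i\mathbb Z$ define a kernel $A$ by
$$\begin{aligned}&A(u,v)=P_\alpha(u)P^\alpha(v)\quad\text{for }\operatorname{Im}(u-v)>0,\\ &A(u,v)+A(v,u)=P_5(u)P^5(v)+P^5(u)P_5(v).\end{aligned}\tag{2.6}$$
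Put $u_j=u+\frac i2(a+1-2j)$ for $j=1,\dots,a$. By (2.6) the matrix
$$B_{jk}=P_5(u_j)P^5(u_k)-A(u_j,u_k)$$
is antisymmetric. **The general solution is**
$$T_{a,s}=\det_{1\le j,k\le a}A\big(u_j+\tfrac{is}2,\ u_k-\tfrac{is}2\big),\tag{2.7}$$
$$t_a=\operatorname{Pf}B\quad(a\text{ even}),\qquad t_a=\operatorname{Pf}\begin{pmatrix}B_{jk}&P^5(u_j)\\-P^5(u_k)&0\end{pmatrix}\quad(a\text{ odd}),\tag{2.8}$$
and $\bar t_a$ is obtained from $t_a$ by exchanging $P_5$ and $P^5$.

Pfaffians of this type solve the $D_r$ T-system [15,16]. After a parity-dependent relabelling of the two towers, (2.8) are the Pfaffians of Tsuboi and Kuniba [16]. The additional ingredient here is the kernel (2.6), which truncates the system to the ABJM diagram.

The bilinear equation (2.1) is the Desnanot–Jacobi identity for the determinant $T_{a+1,s}$. The factorization $T_{a,0}=t_a\bar t_a$ and equations (2.2) are proved in appendix A. It remains to check the boundary condition.

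Write $A(u,v)=P_\alpha(u)P^\alpha(v)+U(u,v)$. The kernel $U$ vanishes for $\operatorname{Im}(u-v)>0$, and $U(u,u)=\rho$. In (2.7) it therefore contributes only to entries with $j-k\ge s$. The matrix in (2.7) thus has rank at most $2+\max(a-s,0)$, and this is less than $a$ when $a,s\ge3$. Hence $T_{a,s}=0$ there.

The same decomposition evaluates the boundary determinants. For $a,s\ge2$,
$$\begin{gathered}T_{2,s}=\big(P_3^+P_4^--P_4^+P_3^-\big)^{[s]}\big(P^{3+}P^{4-}-P^{4+}P^{3-}\big)^{[-s]},\\ T_{a,2}=T_{2,a}\prod_{j=1}^{a-2}\rho^{[a-1-2j]}.\end{gathered}\tag{2.9}$$
For the second formula, use the first two rows to remove the rank-two part from the others, which leaves a triangular block. In particular
$$F\equiv Y_{1,1}Y_{2,2}=\frac{T_{1,0}T_{2,3}}{T_{3,2}}=\frac{P_5P^5}{\rho}.\tag{2.10}$$
Multiplying all six functions by a common function does not change the Y's. We may therefore set $\rho=1$, which leaves five free functions.

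### 2.3 Completeness

The Y-system relates only values on a lattice $u_0+\frac i2\mathbb Z$, so we fix one such lattice. We call a solution non-degenerate if no Y-function takes the value $0$, $-1$ or $\infty$ on it. We now show that **every non-degenerate solution has the form (2.3), (2.7), (2.8).**

Solved for the outermost function, equations (1.1) and (1.2) express all Y's recursively through $Y_1,\bar Y_1,Y_{1,1},Y_{1,2},Y_{2,2}$. We first reproduce these five. Set $P^5=1$ and let $P_5$ be a nowhere vanishing solution of
$$\frac{P_5^+}{P_5^-}=\frac{1+1/Y_1}{1+1/\bar Y_1}.$$
Define the non-zero functions
$$f_0=P_5,\qquad f_1=\frac{P_5^-}{1+1/\bar Y_1},\qquad f_{s+1}=\frac{f_s^+f_s^-}{f_{s-1}(1+1/Y_{1,s})}\ \ (s=1,2),\qquad\rho=\frac{f_0}{F}.\tag{2.11}$$
By (2.4) and (2.10), it suffices to find $P_\alpha,P^\alpha$ such that
$$P_\alpha P^\alpha=f_0-\rho,\qquad P_\alpha^{[s]}P^{\alpha[-s]}=f_s\quad(s=1,2,3).$$

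To do so, define functions $b,c$ by
$$f_2^{[2]}+b\,f_1^++c\,(f_0-\rho)=0,\qquad f_3^++b\,f_2+c\,f_1^-=0.\tag{2.12}$$
The determinant of this linear system is $f_0f_2(1+1/Y_{2,2})/Y_{1,1}$, which is non-zero. The numerator of $c$ is, up to sign, $(f_1f_3/Y_{1,2})^+$, so $c\neq0$. Let $P_3,P_4$ be independent solutions of the recursion
$$P^{[4]}+b\,P^{[2]}+c\,P=0.$$
Their Wronskian never vanishes, so the conditions $P_\alpha P^\alpha=f_0-\rho$ and $P_\alpha^{[2]}P^\alpha=f_1^+$ determine $P^\alpha$. Contracting the recursion with $P^\alpha$ and using (2.12) gives the condition for $s=2$. Contracting it with $P^{\alpha[-2]}$ then gives the one for $s=3$.

Finally we check that no denominator in (2.3) vanishes. Since $T_{2,2}=f_1f_3/Y_{1,2}\neq0$, all the functions (2.9) are non-zero. Each step of the Y-system recursion gives $1+1/Y_{a+1}$, $1+1/\bar Y_{a+1}$, $1+1/Y_{a+1,1}$ or $1+Y_{1,s+1}$ as a ratio (2.4) of T-functions already known to be non-zero. This value agrees with the given solution, so it differs from $1$, and the next T-function is non-zero too. By induction the two solutions coincide.

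## 3. Y-system from the Quantum Spectral Curve

In this section we specialize the six functions so that the Y's acquire the branch point structure of the TBA.

### 3.1 The six functions

We take the QSC in the form given in section 3 of [12]. It involves an antisymmetric $4\times4$ matrix $\mathbf P=(\mathbf P_{bc})$ of unit Pfaffian, with inverse $(\mathbf P^{bc})$, whose entries have a single cut $[-2h,2h]$. It also involves functions $\nu_b,\nu^b$ with $\nu^b\nu_b=0$. A tilde denotes continuation around a square-root branch point on the real axis. The equations are
$$\begin{gathered}\tilde{\mathbf P}_{bc}-\mathbf P_{bc}=\nu_b\tilde\nu_c-\nu_c\tilde\nu_b,\qquad\tilde\nu_b=-\mathbf P_{bc}\nu^c,\qquad\tilde\nu^b=-\mathbf P^{bc}\nu_c,\\ \tilde\nu_b=e^{i\mathcal P}\nu_b^{[2]},\qquad\tilde\nu^b=e^{-i\mathcal P}\nu^{b[2]},\end{gathered}\tag{3.1}$$
with a constant $\mathcal P$. The entries we need are
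$$\mathbf P_{1c}=(0,-\mathbf P_1,-\mathbf P_2,-\mathbf P_5),\qquad\mathbf P^{c4}=(\mathbf P_6,-\mathbf P_2,\mathbf P_1,0).$$

We take all functions, with and without tildes, in the region $0<\operatorname{Im}u<1$ and continue them through the strip $|\operatorname{Re}u|<2h$. From now on shifts refer to this mirror sheet. There the quantities
$$G_b{}^c=\delta_b^c+\nu_b\nu^c,\qquad\mu=\nu_1\nu^4$$
are $i$-periodic, and (3.1) gives $\tilde{\mathbf P}=G\mathbf PG^T$. The matrix $\mathbf P$ has no branch points above the real axis, and $\tilde{\mathbf P}$ has none below it. We set
$$P_3=\mathbf P_1,\quad P_4=\mathbf P_2,\quad P^3=\frac{\tilde{\mathbf P}_2}{\mu},\quad P^4=-\frac{\tilde{\mathbf P}_1}{\mu},\quad P_5=\frac{\tilde\nu_1}{\nu^4},\quad P^5=\frac{\tilde\nu^4}{\nu_1}.\tag{3.2}$$
We assume that $\mu$ and the T-functions in (2.3) do not vanish identically. By section 2, any such solution of the QSC gives a solution of the Y-system.

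Using $\mathbf P^{-1}G^{-1}=G^T\tilde{\mathbf P}^{-1}$ and $\nu_c\tilde{\mathbf P}^{c4}=\tilde\nu^4$, we find for $u-v\in i\mathbb Z$
$$\begin{aligned}\big(\mathbf P(u)G^T\big)_{11}&=-\mu\,P_5(u),\\ \big(\mathbf P(u)\mathbf P^{-1}(v)G^{-1}\big)_1{}^4&=-\mu\,\big[P_5(u)P^5(v)-P_\alpha(u)P^\alpha(v)\big].\end{aligned}\tag{3.3}$$
At $u=v$ the second line gives $\rho=1$, so $F=\tilde\mu/\mu$. This relation and the formula for $T_{1,s}$ agree with the parametrization of [11].

The matrices $\mathbf P$ and $\mathbf P^{-1}$ are the chiral blocks of an $SO(6)$ gamma matrix, and every Weyl spinor of $SO(6)$ is pure. Matrix elements of their alternating products therefore obey Wick's theorem, with contractions (3.3). This includes products of odd length: the first column of $G^T$ is orthogonal to the fourth column of $G^{-1}$, so it is obtained from that column by one more gamma matrix.

Let $\Pi_a=\mathbf P(u_1)\mathbf P^{-1}(u_2)\mathbf P(u_3)\cdots$ have $a$ factors, and let $\bar\Pi_a$ be the alternating product that starts with $\mathbf P^{-1}$. The contractions for $\bar\Pi_a$ follow from the same computation and have $P_5\leftrightarrow P^5$. Comparing with (2.8) we obtain
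$$\begin{aligned}\mu\,t_a&=-(\Pi_aG^{-1})_1{}^4,&\mu\,\bar t_a&=(\bar\Pi_aG^T)^4{}_1&&(a\text{ even}),\\ \mu\,\bar t_a&=-(\Pi_aG^T)_{11},&\mu\,t_a&=(\bar\Pi_aG^{-1})^{44}&&(a\text{ odd}).\end{aligned}\tag{3.4}$$
Here $\mu$ and $G$ are evaluated at any of the points $u_j$.

### 3.2 Analyticity strips

Let $\mathcal A_n$ be the class of functions with no branch points for $|\operatorname{Im}u|<n/2$. By (3.1), the combination $(\mathbf PG^T)_{bc}=\mathbf P_{bc}-\tilde\nu_b\nu_c$ is invariant under the tilde. So is $\mathbf P^{-1}G^{-1}=-(\mathbf PG^T)^{-T}$.

Suppose that one of the points $u_j$ in (3.4) approaches $\pm2h$. The identities $\mathbf PG^T=G^{-1}\tilde{\mathbf P}$ and $\mathbf P^{-1}G^{-1}=G^T\tilde{\mathbf P}^{-1}$ move the matrix $G$ leftwards until it stands next to the $j$-th factor. The factors on its right now carry tildes and lie below the real axis. The factors before the $j$-th lie above the axis, and the $j$-th has become one of the two invariant combinations. No factor is branched. Consequently
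$$\begin{gathered}\mathbf t_a\equiv\mu^{[a+1]}t_a\in\mathcal A_{a+1},\qquad\bar{\mathbf t}_a\equiv\mu^{[a+1]}\bar t_a\in\mathcal A_{a+1},\\ \mathbf T_{a,0}\in\mathcal A_{a+1},\qquad\mathbf T_{a,1}\in\mathcal A_a\quad(a\ge1),\end{gathered}\tag{3.5}$$
where $\mathbf T_{a,s}\equiv(\mu^{[a+s+1]})^2\,T_{a,s}$. The last statement follows from (2.2).

In the right band, $\mu^{[s]}T_{1,s}\in\mathcal A_s$ directly from (3.2). Since $\mu$ is periodic, it cancels in (2.3) and (2.4). We conclude that
$$Y_a,\bar Y_a\in\mathcal A_a,\qquad Y_{a,1}\in\mathcal A_{a-1},\qquad Y_{1,s}\in\mathcal A_{s-1}.$$
These are the strips of the TBA.

### 3.3 Discontinuity relations

Put $[f]_n=f^{[n]}-\widetilde{f^{[n]}}$ and $D=[\log Y_1]_1$. In our notation, relations (3.10)–(3.13) of [10] read, for $n\ge1$,
$$\begin{gathered}Y_{2,2}=\frac1{\tilde Y_{1,1}},\\ [\log Y_{1,2}]_1=\log\frac{1+Y_{1,1}}{1+1/Y_{2,2}},\qquad[\log Y_{2,1}]_1=\log\frac{1+Y_{2,2}}{1+1/Y_{1,1}},\end{gathered}\tag{3.6}$$
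$$[\log F]_{\pm2n}=\sum_{a=1}^n[\log(1+Y_{a,0})]_{\pm(2n-a)},\tag{3.7}$$
$$\begin{aligned}[D]_{2n}&=\sum_{a=1}^{n+1}[\log(1+Y_{a,1})]_{2n+1-a}-\log F,\\ [D]_{-2n}&=-[\log(1+1/Y_{2,2})]_{-2n}-\sum_{a=2}^{n+1}[\log(1+Y_{a,1})]_{a-2n-1}+\log F,\end{aligned}\tag{3.8}$$
together with (3.8) for $[\log\bar Y_1]_1$. We show that all of them hold.

Let $p=(\mathbf P_1,\mathbf P_2)$ and $\langle p,q\rangle=p_1q_2-p_2q_1$. Define
$$X_+=\langle p^{[2]},\tilde p\rangle,\quad X_-=\langle p,\tilde p^{[-2]}\rangle,\quad W_+=\langle p^{[2]},p\rangle,\quad W_-=\langle\tilde p,\tilde p^{[-2]}\rangle,$$
and $\tau=\langle p^{[2]},\tilde p^{[-2]}\rangle$. The tilde exchanges $X_\pm$ with $W_\pm$ and fixes $\tau$. From (2.4), (2.9) and (3.5),
$$\begin{gathered}1+\frac1{Y_{1,1}}=\frac{X_+X_-}{\tilde\mu\,\tau},\qquad1+Y_{2,2}=\frac{W_+W_-}{\mu\,\tau},\qquad1+\frac1{Y_{2,2}}=\frac{W_+W_-}{\mathbf T_{2,1}},\\ Y_{1,2}^+\doteq\frac{X_+}{W_-},\qquad Y_{2,1}^+\doteq\frac{W_-}{\mu X_+},\qquad Y_1^+\doteq\bar Y_1^+\doteq X_+,\end{gathered}\tag{3.9}$$
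where $\doteq$ means equality up to factors that are unbranched on the real axis. This proves (3.6). It also gives $e^D=\mathbf T_{1,1}^+/(\mu W_+)$ for both towers.

The sums telescope, as they do for AdS₅×S⁵ [17]:
$$\prod_{a=b}^c(1+Y_{a,s})^{[\pm(m-a)]}=\frac{\mathbf T_{b,s}^{[\pm(m-b+1)]}}{\mathbf T_{b-1,s}^{[\pm(m-b)]}}\cdot\frac{\mathbf T_{c,s}^{[\pm(m-c-1)]}}{\mathbf T_{c+1,s}^{[\pm(m-c)]}}.$$
In each of our three cases the second ratio is unbranched by (3.5). For (3.7) the first ratio is $F^{[\pm2n]}$, as required. For the two lines of (3.8) it is $(\mathbf T_{1,1}^+/\mu^2)^{[2n]}$ and $(\mathbf T_{2,1}/\mathbf T_{1,1}^+)^{[-2n]}$. Now $W_+$ is unbranched above the real axis, $W_-$ is unbranched below it, and $[\log\mu]_{\pm2n}=-\log F$. Together with (3.9), these facts give (3.8).

## 4. Solution of the Y-system in the scaling limit

In the scaling limit $h\to\infty$, with the length and the numbers of Bethe roots of order $h$, the Y-functions vary slowly. At leading order the shifts in (1.1) and (1.2) drop out. We therefore need the $u$-independent solutions.

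### 4.1 Y-functions in terms of five eigenvalues

Take exponentials with $P_b^+/P_b^-=\lambda_b$ and constant products $P_bP^b=c_b$ (no sum, $b=3,4,5$). Impose $c_5-c_3-c_4=1$. Then $T_{1,0}=c_5$, and for $s\ge1$
$$T_{1,s}=c_3\lambda_3^s+c_4\lambda_4^s,\qquad T_{1,-s}=c_5(\lambda_5^s+\lambda_5^{-s})-T_{1,s}.\tag{4.1}$$
With $w=t+1/t$ and $\Lambda_b=\lambda_b+1/\lambda_b$, the generating function is
$$\varphi(t)=\sum_{s\in\mathbb Z}T_{1,s}t^s=\Big(t-\frac1t\Big)\Big[\frac{c_5}{w-\Lambda_5}-\frac{c_3}{w-\Lambda_3}-\frac{c_4}{w-\Lambda_4}\Big].$$
The bracket has two zeros in $w$, which we call $\Lambda_1$ and $\Lambda_2$. We trade $c_3,c_4$ for $\lambda_1,\lambda_2$ and get
$$\varphi(t)=(t^2-1)\,\frac{\prod_{b=1}^2(t-\lambda_b)(t-1/\lambda_b)}{\prod_{b=3}^5(t-\lambda_b)(t-1/\lambda_b)}.\tag{4.2}$$
The expansion contour leaves only the poles $1/\lambda_3$ and $1/\lambda_4$ outside. Formula (4.2) is $t^2-1$ times an inverse $OSp(6|4)$ superdeterminant, the analogue of the generating function of [8].

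The determinants (2.7) are now Toeplitz. The Pfaffians (2.8) are constant for even $a$. For odd $a$ they are constant multiples of $P^5(u)$ and $P_5(u)$. With $\omega_a=a\bmod2$, we obtain
$$T_{a,s}=\det_{1\le j,k\le a}T_{1,s+k-j},\qquad1+\frac1{Y_a}=\lambda_5^{\omega_a}\frac{T_{a,0}}{T_{a,1}},\qquad1+\frac1{\bar Y_a}=\lambda_5^{-\omega_a}\frac{T_{a,0}}{T_{a,1}}.\tag{4.3}$$

Conversely, for constant Y's the construction of section 2.3 can be run with
$$\rho=1,\qquad f_0=F,\qquad\lambda_5^2=\frac{1+1/Y_1}{1+1/\bar Y_1},\qquad f_1=\frac{\lambda_5F}{1+1/Y_1}.$$
The coefficients in (2.12) are then constant, so the $P$'s are generically exponentials. Thus (4.2)–(4.3) is the generic $u$-independent solution.

Day's formula (appendix B) evaluates the determinants. Let $Z=\{\lambda_1^{\pm1},\lambda_2^{\pm1},1,-1\}$ be the set of zeros of $\varphi$. For $s=0,1$ and $a\ge1$,
$$\begin{gathered}T_{a,s}=(-1)^{as}\sum_{S\subset Z,\ |S|=2-s}\Big(\lambda_3\lambda_4\prod_{r\in S}r\Big)^{a+s}\frac{\prod_{r\in S}k_S(r)}{k_S(1/\lambda_3)\,k_S(1/\lambda_4)},\\ k_S(t)=\frac{(t-\lambda_3)(t-\lambda_4)(t-\lambda_5)(t-1/\lambda_5)}{\prod_{r\in Z\setminus S}(t-r)}.\end{gathered}\tag{4.4}$$
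The remaining T-functions are given by (4.1) and by $T_{2,s}=T_{s,2}=-c_3c_4(\lambda_3-\lambda_4)^2(\lambda_3\lambda_4)^{s-1}$ for $s\ge2$.

### 4.2 Asymptotics of Y-functions

It is useful to factorize the generating function:
$$\varphi(t)=\gamma\,\frac{\mathcal W(t)}{\kappa(1/t)},\qquad\gamma=\frac{\lambda_3\lambda_4}{\lambda_1\lambda_2},\qquad\mathcal W(t)=\frac{(1-\lambda_1t)(1-\lambda_2t)}{(1-\lambda_3t)(1-\lambda_4t)},\tag{4.5}$$
$$\kappa(\lambda)=\frac{(1-\lambda\lambda_3)(1-\lambda\lambda_4)(1-\lambda\lambda_5)(1-\lambda/\lambda_5)}{(1-\lambda\lambda_1)(1-\lambda\lambda_2)(1-\lambda^2)},\qquad\kappa_b\equiv\kappa(\lambda_b)\quad(b\le4).\tag{4.6}$$
Here $\mathcal W$ is the generating function of the asymptotic solution of [1], which we mark by a superscript $0$.

The large length limit is $\lambda_b\to\varepsilon\lambda_b$ for $b\le4$, with $\varepsilon\to0$ and $t\to t/\varepsilon$. In this limit $\kappa\to1$, so $\varepsilon^{-as}\gamma^{-a}T_{a,s}\to T^0_{a,s}$. The massive nodes reduce to $\lambda_5^{\mp\omega_a}T^0_{a,1}$. We recover the full asymptotic solution of [1].

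From now on the eigenvalues are generic and lie in the domain
$$|\lambda_2|<|\lambda_1|<1,\qquad|\lambda_3|<|\lambda_4|<1.\tag{4.7}$$
At large $a$, the sum (4.4) is dominated by $S=\{1/\lambda_1,1/\lambda_2\}$ for $s=0$, where $k_S(t)=\kappa(1/t)$. For $s=1$ it is dominated by $S=\{1/\lambda_2\}$, where $k_S(t)=\kappa(1/t)/(t-1/\lambda_1)$. The residues of (4.5) give $c_\alpha=\gamma\,c^0_\alpha/\kappa_\alpha$. Up to exponentially small relative corrections at large $a$ and $s$, we therefore have
$$\begin{aligned}T_{a,0}&\simeq\gamma^a\,\frac{\kappa_1\kappa_2}{\kappa_3\kappa_4},&T_{a,1}&\simeq\gamma^a\,\frac{\kappa_2}{\kappa_3\kappa_4}\,(-\lambda_1)^a\,\frac{(\lambda_1-\lambda_3)(\lambda_1-\lambda_4)}{\lambda_1(\lambda_1-\lambda_2)},\\ T_{1,s}&\simeq\frac{\gamma}{\kappa_4}\,c_4^0\,\lambda_4^s,&T_{2,s}&=\frac{\gamma^2}{\kappa_3\kappa_4}\,T^0_{2,s}.\end{aligned}\tag{4.8}$$
The same formulas with the prefactors $\gamma$ and $\kappa_b$ replaced by $1$ describe the asymptotic solution.

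It follows that
$$\begin{gathered}\frac{Y_{1,s+1}}{Y_{1,s}}\to\frac{\lambda_4}{\lambda_3},\qquad\frac{Y_{a+1,1}}{Y_{a,1}}\to\frac{\lambda_2}{\lambda_1},\qquad\frac{Y_{2n+1}}{Y_{2n}}\to-\frac{\lambda_1}{\lambda_5},\qquad\frac{\bar Y_{2n+1}}{\bar Y_{2n}}\to-\lambda_1\lambda_5,\\ F=\gamma\prod_{a\ge1}(1+Y_{a,0}).\end{gathered}\tag{4.9}$$
The last equation holds because the product telescopes to $T_{1,0}/\gamma$. The four limits are the same as for the asymptotic solution, and the last equation has the form of the non-local equation of [1].

These five conditions determine the five parameters up to two signs. The overall sign of the $\lambda_b$ does not affect the Y's. The flip $(\lambda_3,\lambda_4)\to-(\lambda_3,\lambda_4)$ is excluded by the large length limit. So the boundary conditions of [1,7], extended to both towers, identify our parameters with the monodromy eigenvalues $e^{-iq_b}$.

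### 4.3 The five "magic" products

The wrapping corrections are governed by one product for each type of Bethe root:
$$\begin{aligned}e^{m_1}&=\frac{\prod_{a\ge3}(1+Y_{a,1})^{a-2}}{1+1/Y_{2,2}},&e^{m_2}&=\prod_{a\ge2}\Big(\frac{1+Y_{a,1}}{1+1/Y_{1,a}}\Big)^{a-1},\\ e^{m_3}&=\prod_{a\ge1}(1+Y_{a,1})^a,&e^{m_4}&=\prod_{a\ge1}(1+Y_a)^{\lceil a/2\rceil}(1+\bar Y_a)^{\lfloor a/2\rfloor},\end{aligned}\tag{4.10}$$
and $m_{\bar4}$ is $m_4$ with $Y_a\leftrightarrow\bar Y_a$. We put $\mathcal M_l=m_l-m_l^0$, with $m_4^0=m_{\bar4}^0=0$.

If a sequence behaves as $\tau_a\simeq Cg^a$ with exponentially small corrections, then
$$\prod_{a>b}\Big(\frac{\tau_a^2}{\tau_{a+1}\tau_{a-1}}\Big)^{a-b}=\lim_{n\to\infty}\frac{\tau_n^{\,n-b+1}}{\tau_b\,\tau_{n+1}^{\,n-b}}=\frac{Cg^b}{\tau_b}.$$
Write $T_{a,1}\simeq Cg^a$ and use (2.4). This gives
$$e^{m_1}=\frac{Cg^2\lambda_3\lambda_4}{T_{2,2}},\qquad e^{m_2}=\frac{Cg}{c_4\lambda_4},\qquad e^{m_3}=C,\qquad e^{m_4+m_{\bar4}}=\lim_{a\to\infty}\gamma^{-a}T_{a,0}.$$
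The difference $m_4-m_{\bar4}$ involves only odd $a$. Its partial products telescope to
$$\prod_{a\text{ odd},\ a<2n}\frac{1+Y_a}{1+\bar Y_a}=\lambda_5^{2n}\,\frac{\bar t_{2n}}{t_{2n}}=\lambda_5^{2n}\,\frac{T_{2n,0}}{t_{2n}^2},$$
and the large $n$ behaviour of $t_{2n}^2$ is given in (B.2). Inserting (4.8), we arrive at
$$\boxed{\begin{gathered}e^{\mathcal M_1}=\kappa_2,\qquad e^{\mathcal M_2}=\frac{\kappa_2}{\kappa_3},\qquad e^{\mathcal M_3}=\frac{\kappa_2}{\kappa_3\kappa_4},\\ e^{\mathcal M_4+\mathcal M_{\bar4}}=\frac{\kappa_1\kappa_2}{\kappa_3\kappa_4},\qquad e^{\mathcal M_4-\mathcal M_{\bar4}}=\kappa_5,\end{gathered}}\tag{4.11}$$
where
$$\kappa_5\equiv\prod_{b=1,2}\frac{1-\lambda_b/\lambda_5}{1-\lambda_b\lambda_5}\ \prod_{\alpha=3,4}\frac{1-\lambda_\alpha\lambda_5}{1-\lambda_\alpha/\lambda_5}.$$
The logarithms are continued from the large length limit, where they all vanish.

As a check, set $\lambda_1=\Delta f$, $\lambda_2=\Delta\bar f$, $\lambda_3=\lambda_4=\Delta$ and $\lambda_5=1$. Then
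$$\kappa_1=\frac{(1-\Delta^2f)^2}{(1+\Delta f)^2(1-\Delta^2f\bar f)},\qquad F=c_5=\frac{(1-\Delta f)^2(1-\Delta\bar f)^2}{(1-\Delta)^4f\bar f}.$$
The quantities $\kappa_1$, $\kappa_2$ and $\kappa_1\kappa_2/\kappa_3\kappa_4$ become the products $e^{\mathcal M_+}$, $e^{\mathcal M_-}$ and $e^{\mathcal M_0}$ of [1], and $F$ agrees too. The limit $\lambda_2,\lambda_3,\lambda_4\to0$ reproduces the product found there for the decoupled sector.

## 5. One-loop quasi-classical string spectrum

### 5.1 String fluctuations

Each of the sixteen polarizations connects two sheets of the curve [3]. We label it by the monomial $\lambda^d=\prod_b\lambda_b^{d_b}$, so that its modes sit at the points $y$ where $\lambda^d(y)=1$. With $b=1,2$ and $\alpha=3,4$, the list is:

| | light | heavy |
|---|---|---|
| bosons ($\eta_d=1$) | $\lambda_\alpha\lambda_5^{\pm1}$ | $\lambda_3\lambda_4,\ \lambda_1^2,\ \lambda_1\lambda_2,\ \lambda_2^2$ |
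| fermions ($\eta_d=-1$) | $\lambda_b\lambda_5^{\pm1}$ | $\lambda_b\lambda_\alpha$ |

A Bethe root of type $l$ at $y$ adds
$$H(x,y)=\frac{x^2}{h(x^2-1)(x-y)}$$
to the resolvent $H_l(x)$. In the grading of [1], a pole on the two sheets selected by $d$ is produced by a stack of $n_l$ roots of type $l$, where
$$n_1=d_2,\quad n_2=d_2+d_3,\quad n_3=d_2+d_3+d_4,\quad n_4+n_{\bar4}=\sum_{b\le4}d_b,\quad n_{\bar4}-n_4=d_5.\tag{5.1}$$
We define
$$e^{\mathcal N_l}=\prod_d(1-\lambda^d)^{\eta_d\,n_l(d)}.\tag{5.2}$$
From the table, the product $\prod_d(1-\lambda^d)^{\eta_dd_b}$ equals $1/\kappa_1$, $1/\kappa_2$, $\kappa_3$, $\kappa_4$, $\kappa_5$ for $b=1,\dots,5$ respectively. Comparing with (4.11) proves our main identity:
$$\boxed{\mathcal M_l=-\mathcal N_l,\qquad l=1,2,3,4,\bar4.}\tag{5.3}$$
It holds for generic values of all five quasi-momenta in (4.7), and it extends by continuity to non-singular special values.

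To see how the $\mathcal N_l$ enter the spectrum, let $\phi_l(y)$ be the contribution of one root to a quasi-momentum or to the energy. The zero-point fluctuations contribute $\frac12\sum_d\eta_d\sum_y\sum_ln_l(d)\phi_l(y)$. Following [1,7], we write the sum over $y$ as a contour integral with kernel $\partial_y\log\sin(\frac12d\cdot q)$. We then deform the contour onto the cuts and the unit circle. On the upper half circle $\mathbb U$, oriented from $-1$ to $1$, the kernel is
$$\tfrac i2\,d\cdot q'+\partial_y\log(1-\lambda^d).$$
The last term is the wrapping term.

The lower half circle gives the same wrapping contribution. Indeed, $y\to1/y$ permutes the polarizations by $d\to(d_2,d_1,d_4,d_3,-d_5)$. It also reverses the sign of their contributions up to $y$-independent terms, because
$$H(x,1/y)=H(1/x,y)+\frac{x}{h(x^2-1)}.$$
The wrapping part of the one-loop correction is therefore
$$\sum_l\int_{\mathbb U}\phi_l(y)\,\frac{d\mathcal N_l(y)}{2\pi i}.\tag{5.4}$$
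It is the effect of extra roots of type $l$ distributed on $\mathbb U$ with density $d\mathcal N_l/2\pi i$.

### 5.2 The spectrum from Y-system

Excited-state TBA equations are not known for general states, so this subsection is conditional. We make three assumptions.

**(A)** The exact solution obeys the boundary conditions (4.9) with $\lambda_b=e^{-iq_b}$ and is continuously connected to the asymptotic one. The contour $\mathbb U$ can be displaced into the domain (4.7), and the $\mathcal M_l$ vanish at its ends. The massive nodes are negligible for $|u|>2h$. These are the prescriptions of [1,7], including their $z-i0$ rule, applied to both towers.

**(B)** The region $-2h<v<2h$ acts on every Bethe root through the TBA kernels. That is, the logarithm of each ABA equation acquires the convolution terms of the corresponding TBA equation over this region. The integrands are exact minus asymptotic, and the external argument is on the physical sheet. In the $\mathfrak{sl}(2)$ sector this is what [1] obtains from $Y_1^{\rm ph}(u_{4,j})=-1$. For other states it is an assumption, and the all-sector comparison for AdS₅×S⁵ [8] is likewise conditional.

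**(C)** The ABA reproduces the remaining one-loop terms, namely those from the cuts and from $d\cdot q'$. This is also assumed in [1]. The AdS₅×S⁵ analogue was shown in [18].

Let $\theta_{lk}(u,v)$ be the logarithm of the factor that a root $v$ of type $k$ contributes to the ABA equation of type $l$. In the equations for $u_1$ and $u_3$ we replace the total momentum factor by its on-shell value. The TBA equations corresponding to $l=1,2,3,4,\bar4$ are those for $Y_{2,2}$, $Y_{1,2}$, $1/Y_{1,1}$, $Y_1$ and $\bar Y_1$.

The kernels of [1] arise by fusion: the kernel of a mirror complex is $\frac1{2\pi i}\partial_v\theta_{lk}$ summed over the roots in that complex. The root contents and the functions on which the kernels act are:

| complex | roots | function |
|---|---|---|
| $\oplus$ | one $u_1$ | $-\log(1+1/Y_{2,2})$ |
| $\bigcirc_s$ | $s-1$ of $u_2$ | $-\log(1+1/Y_{1,s})$ |
| $\otimes$ | one $u_3$ | $\log(1+Y_{1,1})$ |
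| $\triangle_a$ | $a-2,\ a-1,\ a$ of $u_1,u_2,u_3$ | $\log(1+Y_{a,1})$ |
| $\blacktriangleleft_a$ | $\lceil a/2\rceil,\ \lfloor a/2\rfloor$ of $u_4,u_{\bar4}$ | $\log(1+Y_a)$ |
| $\blacktriangleright_a$ | $\lfloor a/2\rfloor,\ \lceil a/2\rceil$ of $u_4,u_{\bar4}$ | $\log(1+\bar Y_a)$ |

At large $h$, with $u$ away from the integration region, all roots of a complex can be placed at its centre. The sums over complexes then reproduce the exponents in (4.10). By (A) and (B), the Bethe equation of type $l$ acquires the term
$$\sum_k\int_{-2h}^{2h}\frac{dv}{2\pi i}\,\partial_v\theta_{lk}\,\mathcal M_k=-\sum_k\int_{\mathbb U}\theta_{lk}\,\frac{d\mathcal M_k}{2\pi i}.\tag{5.5}$$
Similarly, $\epsilon_a^{\rm mir}\simeq a\big(\frac12+\frac1{y^2-1}\big)$. The integral in (1.3) and the corrected resolvents are thus
$$\begin{aligned}\delta E&=-\int_{\mathbb U}\frac1{y^2-1}\,\frac{d(\mathcal M_4+\mathcal M_{\bar4})}{2\pi i},\\ \delta H_l(x)&=-\int_{\mathbb U}H(x,y)\,\frac{d\mathcal M_l}{2\pi i},\end{aligned}\tag{5.6}$$
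and the charges $\mathcal Q_1,\mathcal Q_2$ in the quasi-momenta shift in the same way.

So the TBA adds roots of type $l$ on $\mathbb U$ with density $-d\mathcal M_l/2\pi i$. By (5.3) this is the density in (5.4). The direct contribution to the energy and the displacement of all five types of roots therefore agree with the string computation. With (C), the one-loop energies agree to all orders in wrapping. In the $\mathfrak{sl}(2)$ sector, inserting (5.6) into $q_1-q_5$ gives the corrected Bethe equation of [1].

## 6. Conclusion

We have given the complete solution of the AdS₄/CFT₃ Y-system, equations (2.6)–(2.8). Through (3.2) it expresses every Y-function in terms of the QSC, and these functions satisfy the discontinuity relations of the TBA. In the scaling limit the solution reduces to Toeplitz determinants with the symbol (4.2). Their asymptotics give the one-loop products of the string for all five quasi-momenta, and the two solutions of [1] appear as special cases.

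We have not derived assumptions (A)–(C). Since (3.2) holds at any coupling, the QSC may offer a way to derive them. It would also be interesting to apply the same approach to the T-system recently obtained for AdS₃×S³×T⁴ [19].

## Appendix A. Pfaffian identities

Let $\Omega$ be an antisymmetric matrix. We write $(K)$ for its Pfaffian on an ordered list $K$ of indices, and $|K;L|$ for the minor with rows $K$ and columns $L$. For a list $J$ and further indices $p,q,r,s$,
$$\begin{aligned}|J|\text{ even:}&\quad|Jp;Jr|=(J)(Jpr),&|Jpq;Jrs|&=(Jpr)(Jqs)-(Jps)(Jqr),\\ |J|\text{ odd:}&\quad|Jp;Jr|=(Jp)(Jr),&|Jpq;Jrs|&=(Jr)(Jpqs)-(Js)(Jpqr).\end{aligned}\tag{A.1}$$
The identities on the left are Cayley's. For $|J|\le1$ all four follow by direct expansion. In general, pass to the Schur complement of the longest initial sublist $J'$ of even length. This divides each minor by $(J')^2$ and each Pfaffian by $(J')$, and reduces (A.1) to $|J|\le1$. The identities are polynomial, so assuming $(J')\ne0$ loses nothing.

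Now adjoin two indices $x,y$ to the lattice points, and set
$$\Omega_{jk}=B_{jk},\qquad\Omega_{jx}=P_5(u_j),\qquad\Omega_{jy}=P^5(u_j),\qquad\Omega_{xy}=1.$$
Eliminating the last row and column shows that, for lists $K,L$ of length $a$,
$$\det A[K;L]=(-1)^{a+1}\,|Ky;Lx|.$$
Let $K=(u_1,\dots,u_a)$. Exchanging $P_5$ and $P^5$ changes $B$ by a rank-two term, which is produced or absorbed by the added rows and columns. Therefore
$$t_a=(K),\quad\bar t_a=(Kxy)\quad(a\text{ even}),\qquad t_a=(Ky),\quad\bar t_a=(Kx)\quad(a\text{ odd}).$$
The left identities in (A.1) now give $T_{a,0}=t_a\bar t_a$.

The determinant $T_{a,1}$ involves $a+1$ consecutive points. List them from top to bottom as $p,J,r$. Then $T_{a,1}=|Jpy;Jrx|$, and the right identities in (A.1) give
$$T_{a,1}=\begin{cases}(pJx)(Jry)-(pJr)(Jxy),&a\text{ odd},\\ (pJxy)(Jr)-(pJry)(Jx),&a\text{ even}.\end{cases}$$
In both cases this equals $\bar t_a^+t_a^--t_{a+1}\bar t_{a-1}$, which is the first equation in (2.2). The second follows from $P_5\leftrightarrow P^5$, since this exchange leaves $A$ unchanged.

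## Appendix B. Toeplitz determinants

We use Day's theorem [20] in the following form. Let
$$\psi(t)=\frac{\prod_{r\in Z}(t-r)}{\prod_{p\in I\cup O}(t-p)},\qquad|Z|=|I|+|O|,$$
have distinct zeros. Let $\psi_n$ be its Laurent coefficients in an annulus with the poles $I$ inside and the poles $O$ outside. Then, for $a\ge1$,
$$\det_{1\le j,k\le a}\psi_{k-j}=\sum_{S\subset Z,\ |S|=|O|}\Big(\frac{\prod_{r\in S}r}{\prod_{p\in O}p}\Big)^a\,\frac{\prod_{r\in S}k_S(r)}{\prod_{p\in O}k_S(p)},\qquad k_S(t)=\frac{\prod_{p\in I}(t-p)}{\prod_{r\in Z\setminus S}(t-r)}.\tag{B.1}$$
When the $\psi_n$ are written as sums of residues, both sides are rational in the zeros and poles. The formula therefore holds for generic positions of these points.

Taking $\psi=\varphi$ and $O=\{1/\lambda_3,1/\lambda_4\}$ gives (4.4) for $s=0$. For $s=1$ the symbol is
$$\frac{\varphi(t)}t=\lim_{R\to\infty}\Big(-\frac1R\Big)\frac{(t-R)\,\varphi(t)}t.$$
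We apply (B.1) with the extra zero $R$ and the extra inner pole $0$. Subsets that do not contain $R$ are suppressed by $R^{-a}$, and the others give (4.4).

It remains to compute $t_{2n}^2=\det(-B)$. The matrix $-B$ is Toeplitz with coefficients $T_{1,s}-c_5\lambda_5^s$. These are the Laurent coefficients of the same function $\varphi$, with the pole $1/\lambda_5$ moved outside the contour. So we use (B.1) with $O=\{1/\lambda_3,1/\lambda_4,1/\lambda_5\}$.

In the domain (4.7) the dominant subsets are $S=\{1/\lambda_1,1/\lambda_2,\sigma\}$ with $\sigma=\pm1$. Each grows as $(\gamma\lambda_5)^{2n}$. For these subsets $k_S(1/\lambda)=k(\lambda)$, where
$$k(\lambda)=\frac{(1-\lambda\lambda_3)(1-\lambda\lambda_4)(1-\lambda\lambda_5)}{(1-\lambda\lambda_1)(1-\lambda\lambda_2)(1+\sigma\lambda)}=\kappa(\lambda)\,\frac{1-\sigma\lambda}{1-\lambda/\lambda_5}.$$
The first form gives
$$\frac{k(\sigma)}{k(\lambda_5)}=\frac12\prod_{\alpha=3,4}\frac{1-\sigma\lambda_\alpha}{1-\lambda_\alpha\lambda_5}\prod_{b=1,2}\frac{1-\lambda_b\lambda_5}{1-\sigma\lambda_b}.$$
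We multiply this by $k(\lambda_1)k(\lambda_2)/k(\lambda_3)k(\lambda_4)$, written in the second form. The dependence on $\sigma$ cancels, and each of the two subsets has coefficient $\kappa_1\kappa_2/(2\kappa_3\kappa_4\kappa_5)$. Hence
$$t_{2n}^2\simeq(\gamma\lambda_5)^{2n}\,\frac{\kappa_1\kappa_2}{\kappa_3\kappa_4\kappa_5}.\tag{B.2}$$
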